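# PHASE LOCKING AND CHAOS OF SOLITONS IN LONG JOSEPHSON JUNCTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shuttling of a fluxon in a microwave-driven long Josephson junction is usually described by a two-dimensional map, obtained by treating the fluxon as a particle. We derive such a map rigorously from the perturbed sine-Gordon equation for a slow fluxon in a long, weakly damped junction. Shunt loss, surface loss, and both overlap and inline bias are included. The radiation is shown to stay bounded, so that the description holds for infinitely many reflections. It follows that the field equation has exactly quantized voltage steps at the fundamental and at every odd subharmonic, including steps that cross the zero-current axis. It also has chaotic solutions whose average voltage is exactly that of a step.

## 1. Introduction

In 1973 Fulton and Dynes [1] attributed the zero-field steps of long junctions to fluxons moving back and forth between the ends. The perturbation theory of McLaughlin and Scott [2] made this picture quantitative. The energy gained at a boundary was calculated by Levring *et al.* [3], and the energy dissipated there by Pedersen *et al.* [4] and Olsen *et al.* [5]; see also [6]. Salerno *et al.* [7] then reduced the motion in a microwave field to a map, to which Filatrella *et al.* [8] added surface loss. Its chaotic regime was examined further by perturbation theory [9] and by simulation [10].

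Parmentier's review [11] collects the predictions of this map. There are phase-locked steps at the odd subharmonics, whose height is twice the field amplitude. There is also, according to numerical iteration, a chaotic regime in which the average voltage stays exactly on the step. The review points out that such predictions could be checked against the partial differential equation (pde) only by simulation.

Rigorous work on the perturbed pde has treated other situations. These include kinks on the infinite line over long but finite times [12], travelling waves [13], running states under dc bias or strong damping [14,15], and chaos near homoclinic orbits of non-rotating states [16]. To our knowledge, neither the map nor its predictions have been proved for a shuttling fluxon. The difficulty is that an average voltage involves infinitely many reflections. The fluxon loses its shape completely at each one, and the radiation it emits cannot leave the junction.

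In this paper we give such a proof for slow fluxons. Theorem 1 reduces the pde to a map, and Theorems 2 and 3 establish phase locking and voltage-locked chaos for the pde itself. The method is to follow, along with the energy, a second conserved quantity of the unperturbed junction that is insensitive to radiation at leading order.

## 2. Junction Models

### 2.1 Field Model

We treat the overlap and inline geometries together. In the normalization of [11],

$$\phi_{xx}-\phi_{tt}-\sin\phi=\alpha\phi_t-\beta\phi_{xxt}-\gamma,\qquad 0<x<L, \tag{1}$$

$$(\phi_x+\beta\phi_{xt})|_{x=0}=h_0\equiv-\kappa+\eta,\qquad(\phi_x+\beta\phi_{xt})|_{x=L}=h_L\equiv\kappa+\eta. \tag{2}$$

Here $\alpha>0$ and $\beta\ge0$ are the losses, $\gamma$ and $\kappa$ are the overlap and inline bias currents, and $\eta=\eta_0\sin\omega t$ is the magnetic field. The average voltage is $V=\lim_{t\to\infty}\phi/t$.

Write $p=\phi_t$. A *state* is a pair $(\phi,p)\in H^1\times L^2$, and $\|\cdot\|$ is the $L^2$ norm for functions and the operator norm for matrices. Subtracting a smooth function that satisfies Eq. (2) turns the problem into a globally Lipschitz perturbation of a linear contraction semigroup. Solutions therefore exist for all time, depend continuously on the initial state, and are limits of strong solutions [17]. The identities below are derived for strong solutions and extend, in integrated form, by this approximation.

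The energy $H=\int(\tfrac12p^2+\tfrac12\phi_x^2+1-\cos\phi)\,dx$ obeys

$$\frac{d}{dt}\Big[H-\gamma\!\int\!\phi\,dx-h_L\phi(L)+h_0\phi(0)\Big]=-\alpha\|p\|^2-\beta\|p_x\|^2-\dot\eta\,[\phi(L)-\phi(0)]. \tag{3}$$

### 2.2 Parameter Range

Put $\lambda=\alpha+\beta/3$ and $\varepsilon=\lambda L$. These are the friction coefficient of a slow fluxon and the speed it needs to coast across the junction. Fix any constant $M$. The *slow regime* is the limit

$$\lambda^2L^3=\varepsilon^2L\to0,\qquad\text{with}\quad \lambda L^2\ge 1/M,\quad\beta\le M\alpha. \tag{4}$$

Thus $L^{-2}\lesssim\alpha\ll L^{-3/2}$. In this limit $\varepsilon\to0$, $\lambda\le M\varepsilon^2$ and $L\ge1/(M\varepsilon)$. The scaled parameters

$$g=\frac{\pi\gamma}{4\lambda\varepsilon},\qquad k=\frac{\pi\kappa-\pi^2(\alpha+\beta/4)}{\varepsilon^2},\qquad a=\frac{\pi\eta_0}{\varepsilon^2},\qquad\Omega=\frac{\omega}{\lambda}>0 \tag{5}$$

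will stay in compact sets. Hence $\alpha,\beta,\kappa,\eta_0$ and $\gamma L$ are all $O(\varepsilon^2)$. A statement holds "in the slow regime" if it holds whenever $\lambda^2L^3$ is below a positive threshold, depending on the quantities fixed in that statement.

### 2.3 Particle Model

Measure length in units of $L$ and time in units of $1/\lambda$. Consider a particle with unit friction, subject to a force $g$ and starting with speed $v$. Its time of flight $\tau(v)$ and arrival speed $w(v)$ are given by

$$g\tau+(v-g)(1-e^{-\tau})=1,\qquad w=g+(v-g)e^{-\tau}. \tag{6}$$

Fix an odd positive integer $m$, and define the map $\mathcal M:(\psi,v)\mapsto(\psi',v')$ by

$$\psi'=\psi+\Omega\,\tau(v)-m\pi,\qquad v'=\big[w(v)^2+k+a\sin\psi'\big]^{1/2}. \tag{7}$$

Its domain $\mathcal D$ is the open set of $(g,k,a,\Omega,\psi\bmod2\pi,v)$ for which the particle crosses with positive speed throughout and the bracket is positive.

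For $g=0$ this has the form of the low-speed limit of the map of [7]. The constant $k$ contains a reflection loss of the kind calculated in [4,5], which is absent from Eq. (17) of [11].

## 3. Soliton Dynamics

### 3.1 Basic Result

Let $K(x)=4\arctan e^x$. Write $K_X=K(x-X)$, $S_X=\operatorname{sech}(x-X)=K_X'/2$ and $d=\min(X,L-X)$. We call a state a *kink with center $X$* if

$$\phi=K_X+r,\qquad\int rS_X\,dx=0,\qquad\|r\|_{H^1}\le r_0,\qquad d\ge d_0.$$

Here $r_0$ is a small absolute constant and $d_0$ a large one. By the implicit function theorem, $X$ is a smooth function of $\phi$. Define

$$u=-\tfrac14\int pS_X\,dx,\qquad\mu=\|r\|_{H^1}+\|p\|+e^{-d}.$$

Differentiating the orthogonality condition in time gives

$$\dot X=u\,(1+O(\mu)). \tag{8}$$

With $q(r)=\int(r_x^2+r^2\cos K_X)\,dx$, expansion of the energy gives

$$H-8=\tfrac12\|p\|^2+\tfrac12q(r)+O(\mu e^{-d}+\|r\|_{H^1}^3). \tag{9}$$

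On the line, the spectrum of $-\partial_x^2+\cos K_X$ consists of $[1,\infty)$ and the simple eigenvalue $0$, with eigenfunction $S_X$. Cutting $r$ off smoothly between distances $d/2$ and $d$ from $X$ shows that $q(r)\gtrsim\|r\|_{H^1}^2$ on the interval as well. Therefore

$$\mu^2\lesssim\max(H-8,0)+e^{-2d}. \tag{10}$$

In particular, if $H-8$ is small, a kink remains a kink as long as $d\ge d_0$.

Each reflection winds the phase forward and reverses the motion. To make all crossings look alike, we view the $j$-th crossing in *frame $j$*. This means that we use the field $\phi(x,t)-2\pi j$ for even $j$ and $\phi(L-x,t)-2\pi j$ for odd $j$. It satisfies Eqs. (1) and (2) with $\eta$ replaced by $(-1)^j\eta$.

Given $N$, we say that a solution is *launched* at time $t_j$ if, in frame $j$, it is a kink with center $L-\sqrt L$ and $H\le8+N\varepsilon^2$. We then set

$$\psi_j=\omega t_j-jm\pi,\qquad v_j=-u/\varepsilon.$$

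A launched state may contain arbitrary radiation with energy comparable to the kinetic energy of the fluxon. Any $v_j$ with $4v_j^2<N$ is realized by taking $r=0$ and $p$ proportional to $S_X$.

**Theorem 1.** *Let $\mathcal K\subset\mathcal D$ be compact, let $N$ be sufficiently large in terms of $M$ and $\mathcal K$, and let $\delta>0$. In the slow regime, every solution launched at $t_j$ with $(g,k,a,\Omega,\psi_j,v_j)\in\mathcal K$ is launched in frame $j+1$ at a first later time $t_{j+1}$, and*

$$|(\psi_{j+1},v_{j+1})-\mathcal M(\psi_j,v_j)|\le\delta. \tag{11}$$

*Between these times $|\phi-2\pi j|\le5\pi$. The new time and state depend continuously on the old ones.*

The same $N$ appears in the hypothesis and the conclusion, so the theorem can be iterated indefinitely. The proof occupies Sects. 3.2–3.4.

### 3.2 A Second Conserved Quantity

Let $c=\cos(\phi/2)$ and $s=\sin(\phi/2)$. Let $\sigma_1,\sigma_3$ be the Pauli matrices and $J=\sigma_1\sigma_3$. Denote by $T(x,x')$ the transfer matrix, from $x'$ to $x$, of

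$$\Psi_x=U\Psi,\qquad U=\tfrac12c\,\sigma_3+\tfrac14p\,J. \tag{12}$$

Define

$$W=2e^{-L/2}\,T(L,0)=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad F=B^2+C^2-A^2-D^2. \tag{13}$$

Equation (12) is the sine-Gordon scattering problem at the eigenvalue of a static kink, and $F$ is a value of Sklyanin's generating function for an interval [18]. Following spectral data under a perturbation is a classical idea [6,19]. What we need are estimates uniform in $L$.

Adding $2\pi$ to $\phi$ replaces $W$ by $JWJ^{-1}$, and reflecting $x$ replaces it by $\sigma_3W^{\mathsf T}\sigma_3$. So $F$ is the same in every frame.

Allow $p$ to be complex for a moment. The Hermitian part of $U$ has norm

$$\big[c^2/4+(\operatorname{Im}p)^2/16\big]^{1/2}\le\tfrac12+(\operatorname{Im}p)^2/16.$$

Hence $W$ is an entire function of $p\in L^2$, with

$$\|W\|\le2\exp\big(\|\operatorname{Im}p\|^2/16\big). \tag{14}$$

By Cauchy's inequalities, its derivatives with respect to $p$ at real states are bounded independently of $L$. For real $p$ we also have $\|T(x,x')\|\le e^{|x-x'|/2}$, so $W$ is uniformly Lipschitz in $c\in L^1$.

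**Lemma 1.** *Let $G=\delta F/\delta p$. For states of bounded energy, $\|G\|_{H^2}\lesssim\|W\|$ uniformly in $L$. Along solutions,*

$$\dot F=\int(\gamma G-\alpha pG+\beta pG_{xx})\,dx+h_LG(L)-h_0G(0). \tag{15}$$

*Proof.* Let $dF$ be the differential at $W$ of the quadratic form in Eq. (13). For a constant matrix $Y$ put

$$Z_Y(x)=\tfrac14\,dF\big[2e^{-L/2}\,T(L,x)\,Y\,T(x,0)\big].$$

Then $G=Z_J$. Set $P=Z_{\sigma_3}$ and $Q=Z_{\sigma_1}$. Since $\partial_xZ_Y=Z_{[Y,U]}$,

$$G_x=cQ,\qquad P_x=-\tfrac12pQ,\qquad Q_x=cG+\tfrac12pP. \tag{16}$$

Matrix multiplication gives $Q(0)=Q(L)=0$ and

$$G(0)=CD-AB,\qquad G(L)=AC-BD,\qquad P(0)=\tfrac12(C^2+D^2-A^2-B^2). \tag{17}$$

The bound on $T$ shows that $G,P,Q$ are $O(\|W\|)$ pointwise, and Eq. (14) gives $\|G\|\lesssim\|W\|$. The $H^2$ bound now follows from

$$G_{xx}=-\tfrac12s\phi_xQ+c^2G+\tfrac12cpP. \tag{18}$$

Since $4U_t=p_tJ-sp\,\sigma_3$, we have $\dot F=\int(p_tG-spP)\,dx$. Insert Eqs. (1) and (2) and integrate by parts. By Eq. (16), the terms containing no perturbation are

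$$-\phi_xG_x-G\sin\phi-spP=-2(sQ)_x,$$

and these integrate to zero. Finally, $-\int p_xG_x=\int pG_{xx}$, because $G_x$ vanishes at both ends. ∎

**Lemma 2.** *For a kink of bounded energy, $\|W\|\lesssim\mu$ and*

$$F=u^2-4e^{-2X}-4e^{-2(L-X)}+O(\mu^3), \tag{19}$$

$$\|G+\tfrac12uS_X\|\lesssim\mu^2,\qquad\|G_{xx}+\tfrac12uS_X''\|\lesssim\sqrt L\,\mu^2,\qquad|G(0)|+|G(L)|\lesssim\mu e^{-d}+\mu^3. \tag{20}$$

*Proof.* We have $|c+\tanh(x-X)|\le S_X|r|/2+r^2/8$, and the integral of the right side is $O(\mu)$. Up to factors $1+O(\mu)$, therefore,

$$e^{\int_0^xc}=S_X\cosh X,\qquad e^{-\int_x^Lc}=S_X\cosh(L-X).$$

Expand $W$ in powers of $p$. The constant term is diagonal. Up to factors $1+O(\mu)$, its entries are $2e^{-(L-X)}$ and $2e^{-X}$.

The linear term is off-diagonal. Its kernel in $C$ is $\tfrac14S_X(1+O(\mu))$. Its kernel in $B$ is $O(e^{-L}\cosh(x-X))$, which has norm $O(e^{-d})$.

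By Eq. (14), the remainder is $O(\|p\|^2)$ and its gradient is $O(\|p\|)$. Hence

$$W=\begin{pmatrix}2e^{-(L-X)}&0\\-u&2e^{-X}\end{pmatrix}+O(\mu^2). \tag{21}$$

Moreover, up to $O(\mu)$ in $L^2$, the gradient of $C$ is $S_X/4$ and those of $A,B,D$ are zero. With Eq. (17), this proves everything except the estimate for $G_{xx}$.

For that estimate, integrate the last of Eqs. (16) from $0$ and use the Cauchy–Schwarz inequality. This gives $Q=-\tfrac12uS_X+O(\sqrt L\mu^2)$ pointwise. Substitute in Eq. (18), using $\|s\phi_x/2-S_X^2\|\lesssim\mu$ and $S_X''=S_X\tanh^2(x-X)-S_X^3$. ∎

Thus $F$ measures the squared speed of the fluxon. Radiation contributes to $H$ at second order, but to $F$ only at third.

### 3.3 Boundary Reflections

The reflection of a slow fluxon is modelled on the well-known sine-Gordon solution

$$\Phi(x,t)=4\arctan(tS),\qquad S=\operatorname{sech}x.$$

It has $\Phi_x(0,t)=0$, and its energy on the half-line is $8$. We first show that the values of $H$ and $F$ force an incoming kink onto this solution.

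The argument is a Bäcklund transformation, a tool used for soliton stability in [20,21]. A related uniqueness theorem for kink-antikink pairs is proved in [22].

**Lemma 3.** *Fix $d_*>d_0$. Consider a sequence of kinks with $X=d_*$ and $u<0$, along which $L\to\infty$, $F\to0$ and $\limsup H\le8$. Along a subsequence, their distance in $H^1\times L^2$ from $(2\pi+\Phi,\Phi_t)(\cdot,-t_*)$ tends to zero, for some $t_*\gtrsim e^{d_*}$.*

*Proof.* Pass to a subsequence along which $W$ converges and $(\phi-2\pi,p)$ converges weakly to a state on the half-line. The limiting state has energy at most $8$.

By Eqs. (10), (19) and (21), the limiting $C$ and $D$ are positive and of order $e^{-d_*}$, while $A,B=O(e^{-2d_*})$. Since $\det W=4e^{-L}\to0$, in the limit $(A,B)=n(C,D)$ with $|n|<1$. Then $0=F=(1-n^2)(C^2-D^2)$, so $C=D$. The kernel of the limiting matrix is thus spanned by $(1,-1)$.

Write $\Psi=\rho\,(\cos\frac\theta2,\sin\frac\theta2)$. Equation (12) becomes

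$$\theta_x=\tfrac12p-c\sin\theta,\qquad(\ln\rho^2)_x=c\cos\theta. \tag{22}$$

Choose for $\Psi(0)$ the unit vector most contracted by $T(L,0)$. We may take $\theta(0)\to-\pi/2$. Since $\det T=1$, we have $\rho(L)=1/\|T(L,0)\|$, and so

$$\int_0^L(1+c\cos\theta)\,dx=2\ln(2/\|W\|).$$

The right side is bounded along the sequence.

Along a further subsequence, $\theta$ converges locally uniformly to a solution of Eq. (22) for the limiting state. By Fatou's lemma, $1+c\cos\theta$ is integrable on the half-line. Since $c\to-1$ at infinity, $\cos\theta\to1$ along some sequence of points going to infinity.

Using Eq. (22), one checks the identity

$$\tfrac12p^2+\tfrac12\phi_x^2+2s^2=\tfrac12(\phi_x-2s\cos\theta)^2+2(\theta_x+\sin\theta)^2+4\,[(1-c)\cos\theta]_x. \tag{23}$$

The left side integrates to at most $8$, and the last term integrates to exactly $8$. Both squares therefore vanish.

The second square gives $\sin\theta=-S$ and $\cos\theta=\tanh x$. The first then gives $\phi=2\pi+\Phi(\cdot,-t_*)$ for some $t_*$, and Eq. (22) gives $p=2(1-c)S=\Phi_t(\cdot,-t_*)$. Since $\phi(0)=O(e^{-d_*})$, we have $t_*\gtrsim e^{d_*}$.

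No energy is lost in the weak limit, so each of the three nonnegative parts of $H$ converges. For $x\ge d_*$ the potential energy density is comparable to $(\phi-2\pi)^2$. The convergence is therefore strong. ∎

**Lemma 4.** *Let the states of this subsequence evolve under Eqs. (1) and (2), in the limit (4), for a time $2t_*$. They remain within $o(1)$ of $(2\pi+\Phi,\Phi_t)$, and $F$ changes by*

$$-\frac14\int_{-t_*}^{t_*}\Big[h_0\Phi_t(0,t)+\int_0^\infty(\alpha\Phi_t^2+\beta\Phi_{xt}^2)\,dx\Big]dt+o(\varepsilon^2). \tag{24}$$

*Proof.* Shift time so that the evolution starts at $-t_*$. The difference $\zeta=\phi-2\pi-\Phi$ solves a damped wave equation whose source has norm at most $\|\zeta\|+o(1)$. Its boundary data $\tilde h_0,\tilde h_L$ tend to zero, together with their time derivatives. Apply Gronwall's inequality to

$$\tfrac12\|\zeta_t\|^2+\tfrac12\|\zeta\|_{H^1}^2-\tilde h_L\zeta(L)+\tilde h_0\zeta(0).$$

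Both damping terms have the favorable sign, and the first assertion follows.

We next find the limit of $G$ at a fixed time $t$. The function $c$ differs from that of $2\pi+\Phi$ by at most $|\zeta\sin(\Phi/2)|/2+\zeta^2/8$, which tends to zero in $L^1$. By the Lipschitz bounds of Sect. 3.2, the limit of $W$ may be computed on $(2\pi+\Phi,\Phi_t)$ itself.

For that state, $c+1$ and $p$ are exponentially small on $[L/2,L]$. Hence $e^{-L/4}T(L,L/2)\to\operatorname{diag}(0,1)$, and so $A,B\to0$. Also, Eq. (22) has the solution

$$\sin\theta=-S,\qquad\cos\theta=\tanh x,\qquad\rho^2=\frac{(1+t^2)S}{1+t^2S^2}.$$

Substituting it in $\Psi(0)=T(L,0)^{-1}\Psi(L)$ gives $C,D\to(1+t^2)^{-1/2}$. By Eq. (17), $G(L)\to0$ and $G(0),P(0)\to(1+t^2)^{-1}$.

With these initial values and $Q(0)=0$, the solution of the limiting Eqs. (16) is

$$(G,P,Q)=\frac{(S,\;S^2,\;S\tanh x)}{1+t^2S^2}.$$

Thus $G\to\Phi_t/4$ locally uniformly, and weakly in $H^2$ by Lemma 1.

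Since $p$ converges strongly, we can pass to the limit in $\int pG$ and $\int pG_{xx}$. The term in $\gamma$ in Eq. (15) is $O(|\gamma|\sqrt L)=o(\varepsilon^2)$. Dominated convergence in time gives Eq. (24). ∎

Over the whole time axis,

$$\int\Phi_t(0,t)\,dt=4\pi,\qquad\int\Phi_t^2\,dt=8\pi S,\qquad\int\Phi_{xt}^2\,dt=4\pi S\tanh^2x.$$

The last two expressions have integrals $4\pi^2$ and $\pi^2$ over $x>0$. Since $\omega\to0$, the field $\eta$ varies by $o(\varepsilon^2)$ during a reflection. Hence Eq. (24) equals

$$\pi(\kappa-\eta)-\pi^2(\alpha+\beta/4)+\varepsilon^2\,[o_*(1)+o(1)], \tag{25}$$

where $o_*(1)$ denotes a quantity that tends to zero as $d_*\to\infty$.

### 3.4 Soliton Perturbation Theory

We now prove Theorem 1. Work in frame $j$, along any sequence of parameters and launched states in the limit (4). It suffices to prove the conclusions along a subsequence. We take this limit first and let $d_*\to\infty$ afterwards.

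*Provisional bounds.* Choose $c_0>0$ so that, on $\mathcal K$, the squared speed of the model particle is at least $2c_0$ during its flight and after its reflection. We follow the solution as long as

- $\lambda(t-t_j)\le1+\max_{\mathcal K}\tau$,
- $|\phi|\le5\pi$, and
- $F\ge c_0\varepsilon^2$ outside the time interval covered by Lemma 4.

The estimates below give all three bounds with room to spare. By continuity, none of them can fail before the next launch.

The first two bounds and Eq. (3) give, for $t\le t'$,

$$H(t')+\int_t^{t'}(\alpha\|p\|^2+\beta\|p_x\|^2)\le H(t)+C_1\varepsilon^2, \tag{26}$$

where $C_1$ does not depend on $N$. In particular $H\le8+(N+C_1)\varepsilon^2$. While the solution is a kink, Eqs. (10) and (19) then yield

$$|u|\asymp\mu\asymp\varepsilon+e^{-d}. \tag{27}$$

Here and below, implied constants may depend on $N$ but not on $d_*$. Thus $u$ stays negative, and by Eq. (8) the center moves steadily to the left.

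*The flight.* While $d\ge\sqrt L$, the quantity $e^{-d}$ is smaller than any power of $\varepsilon$. So $\mu\asymp\varepsilon$, and both $u$ and $\dot X$ equal $-\sqrt F\,(1+O(\varepsilon))$.

The boundary terms in Eq. (15) are $O(\varepsilon^5)$. This is $o(\lambda\varepsilon^2)$, because $\varepsilon^2L\to0$. For the same reason, Eq. (20) gives

$$\dot F=-\tfrac\pi2\gamma u-2\alpha u^2-\tfrac12\beta u\int pS_X''\,dx+o(\lambda\varepsilon^2).$$

The remaining integral depends on the radiation at leading order, but only through a time derivative. Put $I=\int rS_X''\,dx$. Since $r_t=p+2\dot XS_X$ and $\int_{\mathbb R}S_XS_X''=-2/3$,

$$\int pS_X''\,dx=\dot I+\tfrac43u+O(\varepsilon^2).$$

Both $I$ and $\dot I$ are $O(\varepsilon)$. Therefore

$$\frac1\lambda\frac{d}{dt}\Big[\frac{\sqrt F-\beta I/4}{\varepsilon}\Big]=g-\frac{\sqrt F}{\varepsilon}+o(1). \tag{28}$$

As $\beta I/\varepsilon\to0$, this is the equation of the model particle up to vanishing errors. Hence $X$ reaches $\sqrt L$ after a time $(\tau(v_j)+o(1))/\lambda$, with $F=\varepsilon^2(w(v_j)^2+o(1))$.

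*The approach to the end.* For $d_*\le d\le\sqrt L$, Lemmas 1 and 2 give

$$|\dot F|\lesssim\varepsilon^2\mu^2+|\gamma|(\mu+\sqrt L\mu^2).$$

By Eqs. (8) and (27), $dt\asymp|dX|/\mu$. This stage therefore lasts $O(\sqrt L/\varepsilon)=o(1/\lambda)$, and the change in $F$ is at most a constant times

$$\varepsilon^2(\varepsilon\sqrt L+e^{-d_*})+|\gamma|\sqrt L=\varepsilon^2\,[o_*(1)+o(1)].$$

*The reflection.* When $X=d_*$, Lemmas 3 and 4 apply. During the reflection $\phi$ stays within $o(1)$ of the interval $[0,4\pi]$.

Since $\Phi$ is odd in $t$, an incoming state $(\phi,p)$ emerges as $(4\pi-\phi,p)+o(1)$. In frame $j+1$ this is a kink with center $L-d_*+o(1)$ and $u<0$. The estimates of the preceding stage then carry it to $X=L-\sqrt L$, at a time that we call $t_{j+1}$.

In frame $j$, the field at the reflection is $-\eta_0\sin\psi_{j+1}+o(\varepsilon^2)$, because $m$ is odd. Adding the stages and using Eq. (25), we obtain

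$$\lambda(t_{j+1}-t_j)=\tau(v_j)+o(1),\qquad v_{j+1}^2=w(v_j)^2+k+a\sin\psi_{j+1}+o_*(1)+o(1).$$

This is Eq. (11).

*The radiation.* It remains to recover the bound $H\le8+N\varepsilon^2$. During the flight, multiplication of Eq. (1) by $r$ gives

$$\frac d{dt}\int rp\,dx=\|p\|^2-8u\dot X-q(r)-\beta\int r_xp_x\,dx+o(\varepsilon^2).$$

Here $u\dot X\ge0$ and $\int rp\,dx=O(\varepsilon^2)$. By Eq. (26) and the Cauchy–Schwarz inequality, the time integral of the term in $\beta$ is also $O(\varepsilon^2)$. Integrating over the flight and using Eq. (9), we find

$$\int(H-8)\,dt\le\int\|p\|^2\,dt+o(\varepsilon^2/\lambda). \tag{29}$$

The product of $\alpha$ and the duration of the flight has a lower bound $c_1>0$ that depends only on $M$ and $\mathcal K$. Write $H(t_{j+1})=8+N'\varepsilon^2$. By Eq. (26), $H-8\ge(N'-C_1)\varepsilon^2$ throughout the flight. If $N'\ge C_1$, Eqs. (26) and (29) give

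$$N'\le N+C_1-c_1(N'-C_1)+o(1).$$

Whether or not $N'\ge C_1$, it follows that

$$N'\le C_1+\frac{N}{1+c_1}+o(1).$$

Thus $N'<N$, provided that $N>C_1(1+1/c_1)$.

Finally, the set of launched states is closed. The solution first meets it at $t_{j+1}$, with $\dot X\neq0$ and with strict inequalities for $H$ and $r$. The time and state of this crossing therefore depend continuously on the data. ∎

### 3.5 Phase Locking

Call a compact set $R$ in the $(\psi,v)$-plane *trapping* if it lies in the domain of $\mathcal M$ and is mapped into its own interior. Here $\psi$ is a real variable, not reduced modulo $2\pi$.

Take $\delta$ smaller than the distance from $\mathcal M(R)$ to the complement of $R$. By Theorem 1 and induction, a solution launched in $R$ is launched in $R$ forever. Then $\omega t_j-jm\pi$ is bounded, and so

$$\sup_{0\le x\le L,\ t\ge t_0}\Big|\phi(x,t)-\frac{2\omega}{m}\,t\Big|<\infty. \tag{30}$$

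Although Eq. (11) is approximate, the resulting voltage $V=2\omega/m$ is exact. Since launches are crossed transversally, Eq. (30) holds on a nonempty open set of initial states. Trapping also persists under small changes of the parameters.

For $g\ge0$ define

$$\tau_*=\frac{m\pi}{\Omega},\qquad b=e^{-\tau_*},\qquad v_*=g+\frac{1-g\tau_*}{1-b},\qquad w_*=g+b(v_*-g),$$

$$k_0=v_*^2-w_*^2,\qquad a_c=\frac{4v_*w_*(1+b)}{\Omega(1-b)}.$$

**Theorem 2.** *Let $m$ be odd, and let $(g,k,a,\Omega)$ range over a compact set on which $g\ge0$, $v_*>0$ and*

$$0<a^2-(k-k_0)^2<a_c^2. \tag{31}$$

*In the slow regime, Eqs. (1) and (2) have, for each such parameter value, a nonempty open set of initial states that satisfy Eq. (30).*

*Proof.* By Eq. (6), $\tau(v_*)=\tau_*$ and $w(v_*)=w_*$. Choose $\psi_*$ with $a\sin\psi_*=k_0-k$ and $a\cos\psi_*>0$. Then $(\psi_*,v_*)$ is a fixed point of $\mathcal M$.

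We linearize as in [7]. At $v_*$, Eq. (6) gives

$$\frac{d\tau}{dv}=-\frac{1-b}{w_*},\qquad\frac{d(w^2)}{d(v^2)}=b.$$

The Jacobian therefore has determinant $b$ and trace

$$1+b-\frac{\Omega(1-b)\,a\cos\psi_*}{2v_*w_*}.$$

Equation (31) says that the modulus of the trace is less than $1+b$. Both eigenvalues thus lie inside the unit circle, and a small ball in an adapted norm is trapping. Finitely many such balls serve the whole compact parameter set. ∎

### 3.6 Chaos

Equation (30) requires only that the phase $\psi_j$ be confined. We now show that it can be confined while the times of flight are chaotic. We take an inline junction biased at the center of a step.

**Theorem 3.** *Let $m$ be odd and $2.7\le\Lambda<e$. Fix a sufficiently small $\Omega>0$, and take $g=0$, $k=k_0$ and $a=2\Lambda w_*/\Omega$. In the slow regime, Eqs. (1) and (2) have an open set of initial data with the following properties.*

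*(a) Every solution starting in this set satisfies Eq. (30).*

*(b) Let $i_0,i_1,\dots$ be any sequence of zeros and ones with no two consecutive ones. Some solution starting in this set has, for all $j\ge0$,*

$$\lambda(t_{j+1}-t_j)>\tau_*-0.9\ \text{ if } i_j=0,\qquad\lambda(t_{j+1}-t_j)<\tau_*-1.05\ \text{ if } i_j=1.$$

*The same holds for all sufficiently nearby values of $(g,k,a,\Omega)$.*

*Proof.* For $g=0$ we have $w=v-1$, $\tau=\ln[v/(v-1)]$ and $k_0=1+2w_*$. In the variables $y=(v-1)/w_*$ and $z=1+\Lambda\psi/\Omega$, Eq. (7) reads

$$z'=z-\Lambda\ln y+\Lambda\ln\frac{1+w_*y}{1+w_*},$$

$$y'+\tfrac12w_*(y'^2-y^2)=1+\frac\Lambda\Omega\sin\frac{\Omega(z'-1)}{\Lambda}.$$

As $\Omega\to0$, also $w_*\to0$. The map then converges to $y'=z'=z-\Lambda\ln y$, uniformly on compact sets where $y$ and this expression are positive. On the diagonal $z=y$, the limit is the convex function

$$f(y)=y-\Lambda\ln y.$$

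Its minimum $\Lambda(1-\ln\Lambda)$ is positive.

Choose $0<y_-<\min f$ and $y_+>\max(f(y_-),9)$. Then $f$ maps $[y_-,y_+]$ into its interior. For small $\delta_1$, and then small $\Omega$, the set

$$R=\{\,y_-\le y\le y_+,\ |z-y|\le\delta_1\,\}$$

is trapping. This proves (a). With $\Omega$ now fixed, Theorem 1 also gives, in the slow regime,

$$|y_{j+1}-f(y_j)|\le2\delta_1 \tag{32}$$

for every solution launched in $R$ and every $j$.

Put $I_0=[0.04,2.4]$ and $I_1=[3,8.5]$. For $2.7\le\Lambda<e$,

$$f(0.04)>8.7,\qquad f(2.4)<0.037,\qquad f(3)<0.034,\qquad f(8.5)>2.6.$$

So the images of the endpoints of $I_0$ lie strictly on opposite sides of $I_0\cup I_1$. Those of the endpoints of $I_1$ lie strictly on opposite sides of $I_0$. If $\delta_1<10^{-3}$, the error in Eq. (32) does not affect these facts.

We now use the covering argument familiar from interval maps [23]. Take a continuous path of launched data with $z_0=y_0$, along which $y_0$ runs across $I_{i_0}$. Suppose that, on some closed subpath, $y_j$ stays in $I_{i_j}$ and joins its endpoints. By Theorem 1, $y_{j+1}$ is continuous on that subpath. By the intermediate value theorem, there is a smaller closed subpath on which $y_{j+1}$ stays in $I_{i_{j+1}}$ and joins its endpoints.

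These nested subpaths have a common point. For the corresponding solution, $y_j\in I_{i_j}$ for every $j$. Its scaled times of flight are $\tau_*-\ln y_j$, up to an arbitrarily small error. Since $\ln2.4<0.9$ and $\ln3>1.05$, this proves (b).

All the inequalities used are strict, so they persist for nearby parameters. ∎

The number of admissible sequences of a given length grows like the Fibonacci numbers. The sequences of flight times therefore have topological entropy at least $\ln\frac{1+\sqrt5}{2}$ per crossing.

## 4. Current-Voltage Characteristics

### 4.1 Zero-Field Steps

When $a=0$, the speed decouples from the phase. Take any $\tau_*>0$ with $v_*>0$, and set $k=k_0$. The fixed point $v_*$ has multiplier $b<1$, so arbitrarily small intervals around it are mapped into their interiors.

By Theorem 1, the fluxon then shuttles forever. The upper and lower limits of $\phi/t$ are both $V(1+o(1))$, where $V=2\pi\lambda/\tau_*$. Written out, the relation between bias and voltage is

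$$k=(1-g\tau_*)\big[2g+(1-g\tau_*)\coth(\tau_*/2)\big].$$

For an inline junction this becomes

$$\kappa=\kappa_0(V)\equiv\pi\Big(\alpha+\frac\beta4\Big)+\frac{(\lambda L)^2}{\pi}\coth\frac{\pi\lambda}{V}. \tag{33}$$

The first term is the reflection loss. It is comparable to the second when $\lambda L^2$ is of order one, so the map of [11] needs this correction at leading order there. It becomes negligible when $\lambda L^2\to\infty$.

### 4.2 Microwave-Induced Steps

For an inline junction, Eq. (31) reads

$$0<\eta_0^2-[\kappa-\kappa_0(2\omega/m)]^2<\eta_c^2,\qquad\eta_c=\frac{\lambda^3L^2}{\pi\omega}\,\frac{\cosh(m\pi\lambda/2\omega)}{\sinh^3(m\pi\lambda/2\omega)}. \tag{34}$$

The following are thus properties of the pde in the slow regime.

(a) There is a step at exactly $V=2\omega/m$ for each fixed odd $m$.

(b) For a fixed ratio $0<\eta_0/\eta_c<1$, the step contains a current interval centered on $\kappa_0(2\omega/m)$, of height $2\eta_0(1-o(1))$.

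(c) Equation (34) can be satisfied with $\kappa\le0$, by taking $\eta_0$ slightly larger than $\kappa_0-\kappa$. The microwave field then sustains a quantized positive voltage at zero or negative bias.

(d) The chaotic solutions of Theorem 3 have exactly the step voltage, so a dc measurement cannot distinguish them from regular ones.

## 5. Conclusions

For slow fluxons, the particle description of a driven long junction follows from the field equation, and it remains valid through infinitely many reflections. Its principal predictions, the quantized steps and the persistence of the step voltage in the presence of chaos, hold for the pde with all of its radiation modes.

The results are asymptotic, and we have not computed how small $\lambda^2L^3$ must be. They do not cover fluxons near the Swihart velocity. The chaos obtained is topological chaos inside a trapping region; we do not claim a strange attractor or a complete period-doubling cascade for the pde.
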